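# Second-Order Refined Extrapolation of Species Counts: Exact Minimax Rates under Zipf's Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** If species frequencies follow a power law with index $\alpha\in(0,1)$, the number of unseen species can be predicted far beyond the range of distribution-free methods. Existing procedures are optimal only up to logarithmic factors, and only for one size of the deviation from the power law. We determine the exact minimax rates, both for $\alpha$ and for the number of unseen species, for deviations of every polynomial order. The rates are attained by fitting a power law with second-order terms to a family of accumulation curves. For small deviations the customary rate $n^{-\alpha/2}$ can be beaten by a power of $n$. For large ones the effective sample size is $n\log n$.

## 1 Introduction

Predicting how many new species will appear between the $n$th and the $m$th draw from a population is a classical problem (Good and Toulmin, 1956). Without assumptions, this can be done up to $m$ of order $n\log n$ and no further (Orlitsky et al., 2016). Longer horizons require a tail model. The usual one is Zipf's law: the number of species of probability at least $x$ behaves like $Cx^{-\alpha}$, so that the number of species seen grows like $n^\alpha$ (Karlin, 1967; Gnedin et al., 2007). One estimates $\alpha$ and extrapolates. The question is how accurately, and how far, this can be done.

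The estimators of $\alpha$ in the literature rely on the rare species and converge at the rate $n^{-\alpha/2}$ at best; see Ohannessian and Dahleh (2012), Chebunin and Kovalevskii (2019) and Franssen and van der Vaart (2022). The closest earlier work is Favaro and Naulet (2023). They allow a relative deviation from the power law of order $x^{\alpha/2}$, up to a logarithm. Their predictor is minimax up to a power of $\log n$, and it is consistent up to $\log(m/n)$ of order $n^{\alpha/2}/\sqrt{\log n}$. To our knowledge, the exact rate has remained open in that setting, and the optimal rate is unknown for deviations of any other order.

This paper settles both questions for horizons $m\ge n\log^2n$. The idea of fitting second-order terms is taken from the refined peaks-over-threshold method of Beirlant, Joossens and Segers (2009). They make the leading deviation from the Pareto law part of the model, fit the enlarged model above a lower threshold, and use the whole fit for extrapolation, not only the corrected index. We do the same for species frequencies. The new difficulty is that the probabilities to be thresholded are not observed, and the best threshold may lie below $1/n$.

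Suppose that the deviation left after fitting has relative size $x^{\rho\alpha}\{\log(e/x)\}^\kappa$. Table 1 gives the reciprocal $\nu_n$ of the optimal threshold and the minimax rate $\varepsilon_n$ for $\alpha$. The minimax relative error for the number of unseen species is $\varepsilon_n\log(m/\nu_n)+m^{-\alpha/2}$, truncated at one.

| case | range | $\nu_n$ | order of $\varepsilon_n$ |
|---|---|---|---|
| smooth | $\rho>\frac12$, or $\rho=\frac12$, $\kappa=0$ | $(n\log^{2\kappa}n)^{1/(1+(2\rho-1)\alpha)}$ | $\nu_n^{-\rho\alpha}\log^\kappa n$ |
| critical | $\rho=\frac12$, $\kappa>0$ | $n\log\log n$ | $(n\log\log n)^{-\alpha/2}\log^\kappa n$ |
| rough | $\rho<\frac12$ | $n\log n$ | $(n\log n)^{-\rho\alpha}\log^\kappa n$ |

*Table 1. Effective sample sizes and minimax rates.*

Several of the tools have a history. That $n$ observations can be worth $n\log n$ is known for support size and entropy (Valiant and Valiant, 2011), and polynomial methods for such problems are developed in Wu and Yang (2019). The fit is a form of Prony's method. Our lower bound in the smooth case uses the broken power law of Hall and Welsh (1984). In the other cases it bounds a generating function on the unit disc, in the manner of Polyanskiy and Wu (2019).

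Section 2 defines the model. The estimators are constructed in Section 3, and Section 4 compares them with all others through a lower bound. Section 5 treats unseen species. The appendices contain two auxiliary results and the proofs of the theorems.

## 2 The Extended Zipf Model

Let $P$ be a discrete distribution with masses $p_1\ge p_2\ge\cdots$, attached to unknown labels in $[0,1]$. Put $N(x)=\#\{j:p_j\ge x\}$. Let $X_1,X_2,\dots$ be independent draws from $P$, and let $K_m$ be the number of distinct values among the first $m$. We observe $X_1,\dots,X_n$.

**Definition 2.1.** Fix an integer $M\ge1$ and constants $0<\eta<1/4$, $B>1$, $0<\rho\le1$ and $\kappa\ge0$. Let $\Theta$ be the set of vectors $(C_l,\alpha_l)_{l\le M}$ such that
$$2\eta\le\alpha_1\le1-\eta,\quad B^{-1}\le C_1\le B,\qquad \eta\le\alpha_l\le\alpha_1-\eta,\quad |C_l|\le B\quad(l\ge2).$$
The *extended Zipf class* $\mathcal P$ consists of all $P$ such that, for some vector in $\Theta$ and with $\alpha=\alpha_1$,
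$$\Big|N(x)-\sum_{l=1}^MC_lx^{-\alpha_l}\Big|\le Bx^{-\alpha}a(x),\qquad a(x)=x^{\rho\alpha}\{\log(e/x)\}^\kappa,\qquad 0<x\le1.\tag{2.1}$$

The restriction $\rho\le1$ is natural because $N$ takes integer values. For $M=1$ we have an ordinary power law with a remainder. For $M=2$ the fitted part is $C_1x^{-\alpha}\{1+(C_2/C_1)x^{\alpha-\alpha_2}\}$, the counterpart of the expansion behind the extended Pareto distribution. Table 2 lists examples, each for suitable $\eta$ and $B$.

| population | $M$ | $\rho$ | $\kappa$ |
|---|---|---|---|
| Zipf–Mandelbrot, $p_j\propto(j+q)^{-1/\alpha}$ | 1 | 1 | 0 |
| union of two Zipf populations, indices $\alpha_2<\alpha$ | 2 | 1 | 0 |
| the same, second term not fitted | 1 | $1-\alpha_2/\alpha$ | 0 |
| normalized jumps of an $\alpha$-stable subordinator | 1 | $1/2$ | any $\kappa>0$ |

*Table 2. Examples of Definition 2.1.*

Constants hidden in $\lesssim$, $\asymp$ and $O$ do not depend on $n$, $m$ or $P$, and $O_p$ and $o_p$ are uniform over $\mathcal P$. We will use the inequality
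$$\log\{e/(xy)\}\le(1+|\log y|)\log(e/x),\qquad x\le1,\ y>0.\tag{2.2}$$

The next proposition shows that smoothing $N$ preserves the form of the model.

**Proposition 2.2.** *Let $q\le1$ be a probability density on $(0,\infty)$ and let $\mu(b)=\int_0^\infty v^{-b}q(v)\,dv$. For $P\in\mathcal P$ and $\nu\ge1$, uniformly in $q$,*
$$\int_0^\infty N(v/\nu)q(v)\,dv=\sum_{l=1}^MC_l\,\mu(\alpha_l)\nu^{\alpha_l}+O\{\nu^\alpha a(1/\nu)\}.$$

*Proof.* Let $R(x)=N(x)-\sum_lC_lx^{-\alpha_l}$. For $v\le1$, (2.1) and (2.2) give
$$|R(v/\nu)|\le B\nu^\alpha a(1/\nu)\,v^{-(1-\eta)}(1+|\log v|)^\kappa,$$
which is integrable over $(0,1)$. For $1\le v\le\nu$ we have $|R(v/\nu)|\le B\nu^\alpha a(1/\nu)$, because $x^{-\alpha}a(x)$ is nonincreasing. For $v>\nu$ we have $|R(v/\nu)|\le MB\le MB\nu^\alpha a(1/\nu)$. ∎

Taking $q(v)=e^{-v}$ gives an expansion of $\sum_j(1-e^{-\nu p_j})$, and in particular this sum is $O(\nu^\alpha)$. Since $0\le e^{-mp}-(1-p)^m\le mp^2e^{-mp}\le p$, it follows that
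$$\mathrm E K_m=F(m)+O\{m^\alpha a(1/m)\},\qquad F(m)=\sum_{l=1}^MC_l\,\Gamma(1-\alpha_l)m^{\alpha_l}.\tag{2.3}$$
The events that two given species are absent from a sample are negatively correlated. Hence
$$\operatorname{var}K_m\le\mathrm EK_m\lesssim m^\alpha.\tag{2.4}$$

## 3 Parameter Estimation

By Proposition 2.2, it is enough to estimate a smoothed version of $N$ at a few scales $\nu$. Increasing $\nu$ corresponds to lowering the threshold: the bias decreases and the variance increases.

Put $n'=n/3$ and extract two disjoint subsamples whose sizes are independent Poisson$(n')$ variables. This fails with exponentially small probability, and we ignore that event. The first subsample is reserved for a pilot estimate. In the second, species $j$ occurs $Y_j$ times, the $Y_j$ being independent Poisson$(n'p_j)$ variables.

For $t\le n'$, the rarefaction curve $\sum_j\{1-(1-t/n')^{Y_j}\}$ is unbiased for $\sum_j(1-e^{-tp_j})$. To reach scales beyond $n'$, we sharpen the exponential kernel. Let $L_i$ be the Laguerre polynomials. For an integer $T\ge1$, define $k_T$, the coefficients $c_r$ and the function $h_T$ by
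$$k_T(u)=\frac{e^{-u}}T\Big(\sum_{i=0}^{T-1}L_i(u)\Big)^2=e^{-u}\sum_{r\ge0}c_r\frac{u^r}{r!},\qquad h_T(y)=\sum_{r<y}c_r.$$
Put
$$S_T(t)=\sum_j\sum_{y=0}^{Y_j}\binom{Y_j}y\Big(\frac t{n'}\Big)^y\Big(1-\frac t{n'}\Big)^{Y_j-y}h_T(y).$$
Only observed species contribute, and $S_1$ is the rarefaction curve. Finally, let
$$q_T(v)=T^{-1}k_T(v/T),\qquad \mu_T(b)=\int_0^\infty v^{-b}q_T(v)\,dv.$$

Call a pair $(t,T)$ *admissible* if $4^M\le t\le n'$ and either $T=1$ or $t=n'$. Put $\nu=tT$. The estimator $(\hat C_l,\hat\alpha_l)_{l\le M}$ is a measurable minimizer over $\Theta$ of
$$\max_{0\le i<2M}\Big|S_T(2^{-i}t)-\sum_{l=1}^MC_l\,\mu_T(\alpha_l)(2^{-i}\nu)^{\alpha_l}\Big|,\tag{3.1}$$
and $\hat\alpha=\hat\alpha_1$. We show in Appendix A that
$$|\hat\alpha-\alpha|=O_p\{a(1/\nu)+s(t,T)\},\qquad s(t,T)=16^T(t^{1-\alpha}/n)^{1/2}.\tag{3.2}$$

It remains to balance the two terms. Let $\nu_n=\nu_n(\alpha)$ be as in Table 1 and put $\varepsilon_n=\varepsilon_n(\alpha)=a(1/\nu_n)$. Let $\tilde\alpha$ be the estimator with $(t,T)=(n',1)$, computed from the first subsample. We take
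$$(t,T)=\begin{cases}(\min\{n',\nu_n(\tilde\alpha)\},\ 1)&\text{in the smooth case,}\\ (n',\ \lceil\frac\kappa6\log\log n\rceil)&\text{in the critical case,}\\ (n',\ \lceil\frac\eta3(\frac12-\rho)\log n\rceil)&\text{in the rough case.}\end{cases}\tag{3.3}$$

**Theorem 3.1.** *With the choice (3.3),*
$$\lim_{A\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P}\Pr\{|\hat\alpha-\alpha|>A\varepsilon_n(\alpha)\}=0.$$

The rate does not depend on $M$. The secondary exponents need not be separated from each other, their coefficients may vanish, and the proof does not require them to be estimated consistently.

Knowledge of $\rho$ and $\kappa$ can be dispensed with by the method of Lepski (1990). Let $\mathcal G$ consist of the pairs $(2^{-i}n',1)$ with $i\ge0$ and $2^{-i}n'\ge n^{1/3}$, and the pairs $(n',T)$ with $2\le T\le\log n$. Order them by $tT$. For $g\in\mathcal G$, let $\hat\alpha_g$ be the corresponding estimator, and let $\tilde s_g$ be $s(t,T)$ evaluated at $\tilde\alpha$. Let $\hat g$ be the first $g$ such that $|\hat\alpha_g-\hat\alpha_{g'}|\le\tilde s_{g'}\log n$ for all later $g'$.

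**Proposition 3.2.** *For all $\rho$ and $\kappa$, we have $\hat\alpha_{\hat g}-\alpha=O_p(\varepsilon_n\log n)$. If $\rho<1/2$, then $\hat\alpha_{\hat g}-\alpha=O_p(\varepsilon_n)$.*

Both results are proved in Appendix B.

## 4 Comparison with Other Estimators

No estimator has a better rate than $\hat\alpha$, even locally. Write $\mathcal P_n(\alpha_0)$ for the set of $P\in\mathcal P$ whose index lies in $[\alpha_0,\alpha_0+1/\log n]$.

**Theorem 4.1.** *Let $2\eta\le\alpha_0<1-\eta$. There exists $B_0$ such that for $B\ge B_0$, for every sequence $c_n\to0$ and every sequence of possibly randomized estimators $\check\alpha_n$,*
$$\liminf_{n\to\infty}\sup_{P\in\mathcal P_n(\alpha_0)}\Pr\{|\check\alpha_n-\alpha|\ge c_n\varepsilon_n(\alpha)\}\ge\tfrac13.$$

The proof is in Appendix C. The usual practice of working at the scale of the rare species corresponds to $M=1$ and $(t,T)=(n',1)$, with error $O_p\{a(1/n)+n^{-\alpha/2}\}$. The comparison is as follows.

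*Zipf–Mandelbrot law.* The optimal rate over the class is $n^{-\alpha/(1+\alpha)}$. For $\alpha=1/2$ this is $n^{-1/3}$ instead of $n^{-1/4}$. It is attained by reading the rarefaction curve at a sample size $n^{1/(1+\alpha)}$, far below $n$.

*Union of two Zipf populations.* Take $\alpha=0.8$ and $\alpha_2=0.7$. If the second term is treated as a remainder, the best possible guarantee is $(n\log n)^{-1/10}$. If it is fitted, the rate is $n^{-4/9}$.

*Critical case.* This is the order of deviation studied by Favaro and Naulet (2023). The minimax rate is larger than $n^{-\alpha/2}$, but it is smaller than the bias bound $a(1/n)$ by the factor $(\log\log n)^{\alpha/2}$.

## 5 Prediction of the Number of Unseen Species

Let $m=m_n\ge n\log^2n$. We wish to predict $U=K_m-K_n$. With the choice (3.3), substituting the fitted model into (2.3) gives
$$\hat U=\hat F(m)-K_n,\qquad\hat F(m)=\sum_{l=1}^M\hat C_l\,\Gamma(1-\hat\alpha_l)m^{\hat\alpha_l}.$$
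A good estimate of $\alpha$ alone would not suffice, since $m^{\alpha_l-\alpha}$ may be much larger than $\varepsilon_n$.

For a predictor $\check U$, let $\ell(\check U)=\min\{1,|\check U/U-1|\}$, with $\ell=1$ if $U=0$. Put
$$r_n(\alpha)=\min\big\{1,\ \varepsilon_n\log(m/\nu_n)+m^{-\alpha/2}\big\}.$$

**Theorem 5.1.** *We have*
$$\lim_{A\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P}\Pr\{\ell(\hat U)>Ar_n(\alpha)\}=0.$$

**Theorem 5.2.** *Under the conditions of Theorem 4.1, every sequence of predictors $\check U_n$ satisfies*
$$\liminf_{n\to\infty}\sup_{P\in\mathcal P_n(\alpha_0)}\Pr\{\ell(\check U_n)\ge c_nr_n(\alpha)\}\ge\tfrac13.$$

The proofs are in Appendix D. Together, the theorems show that uniformly consistent prediction is possible if and only if $\log m=o(1/\varepsilon_n)$. The limiting order of $\log m$ is:

- $n^{\alpha/(1+\alpha)}$ for $\rho=1$, $\kappa=0$;
- $(n\log\log n)^{\alpha/2}/\sqrt{\log n}$ for $\rho=\kappa=1/2$;
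- $(n\log n)^{\rho\alpha}$ for $\rho<1/2$, $\kappa=0$.

These results concern rates. We do not determine sharp constants, the rate for $m<n\log^2n$, or the exact price of adaptation when $\rho\ge1/2$.

## A Accumulation Curves and Exponential Sums

For an admissible pair $(t,T)$, let $\nu^\alpha\Delta$ be the value of the criterion (3.1) at the true parameter.

**Lemma A.1.** *(i) On $[\eta,1-\eta]$, the function $\mu_T$ is bounded away from zero, and it and each of its derivatives are bounded, uniformly in $T$.*

*(ii) We have $\Delta\lesssim a(1/\nu)+\xi$, where $\mathrm E\xi^2\lesssim s(t,T)^2$.*

*Proof.* *1. The kernel.* The $L_i$ are orthonormal for the weight $e^{-u}$, so $k_T$ and $q_T$ are probability densities. The inequality $|L_i(u)|\le e^{u/2}$ for $u\ge0$ (Szegő, 1975, (7.21.3)) gives $q_T\le1$.

From $L_i(u)=\sum_r\binom ir(-u)^r/r!$ we get $|L_i(u)-1|\le e^{iu}-1$. Therefore $q_T\ge e^{-1/2}(2-e^{1/2})^2>0$ on $[0,1/2]$, which bounds $\mu_T$ from below. The $r$th derivative of $\mu_T$ is bounded by
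$$\int_0^1v^{-(1-\eta)}|\log v|^r\,dv+\sup_{v\ge1}v^{-\eta}(\log v)^r.$$
This proves (i).

Next, $\sum_{i<T}L_i(u)=\sum_i\binom T{i+1}(-u)^i/i!$. Hence $c_r=0$ for $r>2T-2$, and
$$|c_r|\le\sum_i\binom ri\binom T{i+1}\binom T{r-i+1}.$$
It follows that $\sup|h_T|\le\sum_r|c_r|\le16^T$.

*2. The mean.* If $Y$ is Poisson$(u)$, then
$$\frac d{du}\mathrm Eh_T(Y)=\mathrm E\{h_T(Y+1)-h_T(Y)\}=k_T(u).$$
The $j$th term of $S_T(t)$ equals $\mathrm E\{h_T(Y_j')\mid Y_j\}$, where the binomial thinning $Y_j'$ is Poisson$(tp_j)$. Thus, for every $t\le n'$,
$$\mathrm ES_T(t)=\sum_j\int_0^{tp_j}k_T(u)\,du=\int_0^\infty N\Big(\frac v{tT}\Big)q_T(v)\,dv.$$
By Proposition 2.2, the bias of each of the $2M$ terms in (3.1) is $O\{\nu^\alpha a(1/\nu)\}$.

*3. The variance.* For $T=1$ and $t\le n'$,
$$\operatorname{var}S_1(t)=\sum_je^{-2tp_j}\big(e^{t^2p_j/n'}-1\big)\le\frac t{n'}\sum_jtp_je^{-tp_j}\lesssim\frac{t^{1+\alpha}}n.$$
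For general $T$, Jensen's inequality and $h_T(0)=0$ give
$$\operatorname{var}S_T(t)\le16^{2T}\sum_j(1-e^{-tp_j})\lesssim16^{2T}t^\alpha.$$
Take $\xi=\nu^{-\alpha}\max_i|S_T(2^{-i}t)-\mathrm ES_T(2^{-i}t)|$. The first bound gives (ii) when $T=1$, and the second when $t=n'$. ∎

**Lemma A.2.** *(i) We have $|\hat\alpha-\alpha|\lesssim\Delta$.*

*(ii) If $|\hat\alpha-\alpha|\le\eta/2$ and $\Lambda=m/\nu\ge3$, then*
$$|\hat F(m)-F(m)|\lesssim\Delta\,m^\alpha\Lambda^{|\hat\alpha-\alpha|}\log\Lambda.$$

*Proof.* Associate with an exponent $b$ the node $z=2^{-b}$. Let $Q$ be the signed measure that puts mass $\hat C_l\mu_T(\hat\alpha_l)\nu^{\hat\alpha_l}$ at the node of $\hat\alpha_l$ and mass $-C_l\mu_T(\alpha_l)\nu^{\alpha_l}$ at the node of $\alpha_l$. There are $2M$ nodes, counted with repetition.

Since the estimator minimizes (3.1), we have $|\int z^i\,dQ|\le2\Delta\nu^\alpha$ for $0\le i<2M$. Consequently
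$$\Big|\int\Pi\,dQ\Big|\lesssim\Delta\nu^\alpha\tag{A.1}$$
for every monic polynomial $\Pi$ of degree less than $2M$ with all its roots in $[0,1]$.

*1. The index.* Suppose that $\hat\alpha\le\alpha+\eta/2$ and $\hat\alpha\ne\alpha$. All exponents with $l\ge2$, true or fitted, are then at most $\alpha-\eta/2$. Let $\Pi$ have as roots the $2M-1$ nodes other than that of $\alpha$. Then
$$\Big|\int\Pi\,dQ\Big|=C_1\mu_T(\alpha)\nu^\alpha|\Pi(2^{-\alpha})|\gtrsim\nu^\alpha|\hat\alpha-\alpha|,$$
and (A.1) gives (i).

If $\hat\alpha>\alpha+\eta/2$, omit the node of $\hat\alpha$ instead. It is separated from all the others, so (A.1) gives $\nu^{\hat\alpha}\lesssim\Delta\nu^\alpha$. Hence $\Delta\gtrsim1$, and (i) is trivial.

*2. The extrapolation.* We have $\hat F(m)-F(m)=\int f\,dQ$, where
$$f(2^{-b})=\Gamma(1-b)\Lambda^b/\mu_T(b).$$
By Lemma A.1(i), the $r$th derivative of $f$ is $O\{\Lambda^b(\log\Lambda)^r\}$. List the nodes as $z_1,\dots,z_{2M}$. Newton's interpolation formula and (A.1) bound $|\int f\,dQ|$ by a constant times $\Delta\nu^\alpha\max_r|f[z_1,\dots,z_r]|$, where square brackets denote divided differences.

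Split $z_1,\dots,z_r$ into the list $H$ of leading nodes, those of $\alpha$ and $\hat\alpha$, and the list $J$ of the others. Let $\pi_H$ and $\pi_J$ be the monic polynomials with these roots. Then
$$f[z_1,\dots,z_r]=(f/\pi_J)[H]+(f/\pi_H)[J],$$
where an empty list contributes zero. This is Lagrange's formula when the nodes are distinct, and it holds in general by continuity.

Put $\bar\alpha=\max(\alpha,\hat\alpha)$. The exponents in $J$ are at most $\bar\alpha-\eta$, and they lie at least $\eta/2$ below those in $H$. The list $H$ has at most two elements. By the mean value theorem for divided differences, the first term is $O(\Lambda^{\bar\alpha}\log\Lambda)$ and the second is $O\{\Lambda^{\bar\alpha-\eta}(\log\Lambda)^{2M}\}=O(\Lambda^{\bar\alpha})$. Since $\nu^\alpha\Lambda^\alpha=m^\alpha$, (ii) follows. ∎

Lemmas A.1(ii) and A.2(i) imply (3.2).

## B Proofs for Section 3

**Proof of Theorem 3.1.** By (3.2), $\tilde\alpha-\alpha=o_p(1/\log n)$.

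In the smooth case it follows that $\nu\asymp\nu_n$ with probability tending to one. The definition of $\nu_n$ gives
$$\nu_n^{1-\alpha}/n\asymp\varepsilon_n^2,\tag{B.1}$$
so $s(t,1)\asymp\varepsilon_n$. The pilot is independent of the $Y_j$, so Lemma A.1 applies conditionally on it.

In the other two cases $\nu\asymp\nu_n$ by construction, and $s(n',T)\asymp16^Tn^{-\alpha/2}$. Note that $\log16<3$. In the critical case, $16^T\lesssim(\log n)^{\kappa/2}$, so $s(n',T)=o(\varepsilon_n)$. In the rough case, $16^T\lesssim n^{\alpha(1/2-\rho)/2}$, so $s(n',T)$ is smaller than $\varepsilon_n$ by a power of $n$.

In all cases, therefore,
$$\Delta=O_p(\varepsilon_n),\tag{B.2}$$
and Lemma A.2(i) completes the proof. ∎

**Proof of Proposition 3.2.** Write $a_g=a(1/\nu)$ and $s_g=s(t,T)$ for $g=(t,T)$. For large $n$, the sequence $a_g$ decreases along $\mathcal G$. The sequence $s_g$ increases, with consecutive ratios at most $16$.

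By Appendix A, $|\hat\alpha_g-\alpha|\le D(a_g+\xi_g)$ for a constant $D$, where $\mathrm E\xi_g^2\lesssim s_g^2$. The set $\mathcal G$ has $O(\log n)$ elements. So, with probability tending to one, $\xi_g\le s_g(\log n)^{3/4}$ and $1/2\le\tilde s_g/s_g\le2$ for all $g$. We work on this event.

Let $g^*$ be the first $g$ with $10Da_g\le s_g\log n$; the last element of $\mathcal G$ has this property. For $g\ge g^*$ and large $n$, we have $|\hat\alpha_g-\alpha|\le\frac14s_g\log n$. Hence $g^*$ meets the selection criterion, so $\hat g\le g^*$ and
$$|\hat\alpha_{\hat g}-\alpha|\le3s_{g^*}\log n.$$

Take any $g\in\mathcal G$. If $g\ge g^*$, the right-hand side is at most $3s_g\log n$. If $g<g^*$, the predecessor of $g^*$ violates the inequality defining $g^*$, so $s_{g^*}\log n\le160Da_g$. Thus
$$|\hat\alpha_{\hat g}-\alpha|\lesssim\min_{g\in\mathcal G}(a_g+s_g\log n).$$
Take $g$ nearest to the choice (3.3), with $\alpha$ in place of $\tilde\alpha$, and use the bounds in the previous proof. ∎

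## C Proof of Theorem 4.1

In this appendix $\alpha=\alpha_0$, and $a$, $\nu_n$ and $\varepsilon_n$ refer to this index.

Let $w=(w_j)$ be a summable sequence of labelled weights, with sum $W$ and counting function $N_w$. A *Poisson sample of intensity $n^*$* contains independent Poisson$(n^*w_j)$ numbers of copies of the labels, listed in random order. Given $w$ and its size, it consists of independent draws from $w/W$.

**Lemma C.1.** *There exist a constant $A>1$ and sequences $\nu\asymp\nu_n$ and $\delta\asymp\varepsilon_n$ with the following property. Put $\alpha^{(i)}=\alpha+i\delta$ for $i=0,1$. For large $n$, there are two prior distributions for $w$ such that:*

*(a) under prior $i$, with probability at least $9/10$, we have $A^{-1}\le W\le A$ and*
$$|N_w(x)-\nu^{-i\delta}x^{-\alpha^{(i)}}|\le Ax^{-(1-\rho)\alpha^{(i)}}\{\log(e/x)\}^\kappa,\qquad0<x\le1;$$

*(b) the two laws of the Poisson sample of intensity $n^*=2An$ are within $1/10$ in total variation.*

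*Proof.* Write $\alpha'=\alpha+\delta$. We will use decreasing functions
$$\Phi_0(x)=x^{-\alpha},\qquad\Phi_1(x)=\nu^\alpha\varphi(\nu x),$$
with $\delta\le a(1/\nu)$, such that
$$|\Phi_1(x)-\nu^{-\delta}x^{-\alpha'}|\lesssim x^{-\alpha}a(x),\qquad0<x\le1.\tag{C.1}$$
The constant in (C.1) will not depend on $A$. To verify (C.1), put $y=\nu x$. By (2.2),
$$a(x)\ge\delta y^{\rho\alpha}\quad(y\le1),\qquad a(x)\ge\frac{\delta y^{\rho\alpha}}{(1+\log y)^\kappa}\gtrsim\delta(1+\log y)\quad(1\le y\le\nu).\tag{C.2}$$

*1. The smooth case.* Take $\nu=\nu_n$ and $\delta=c\varepsilon_n$ with $0<c\le1$. Let $\varphi(y)=y^{-\alpha'}$ for $y\le1$ and $\varphi(y)=y^{-\alpha}$ for $y\ge1$. For $y\ge1$ we have $|y^{-\alpha}-y^{-\alpha'}|\le\delta y^{-\alpha}\log y$, so (C.2) gives (C.1).

Define deterministic weights by $\Phi_i(w_j^{(i)})=j$, with the same labels for $i=0$ and $i=1$. Then $N_w=\lfloor\Phi_i\rfloor$ and $1\le W\lesssim1$. So (a) holds, with $A$ independent of $c$.

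The two sequences agree for $j\le\nu^\alpha$. For larger $j$, we have $w_j^{(i)}=\nu^{-1}(j/\nu^\alpha)^{-1/\alpha^{(i)}}$. Using (B.1),
$$n^*\sum_j\Big(\sqrt{w_j^{(1)}}-\sqrt{w_j^{(0)}}\Big)^2\lesssim\frac{n^*\delta^2}\nu\sum_{j>\nu^\alpha}\Big(\frac j{\nu^\alpha}\Big)^{-1/\alpha'}\log^2\frac j{\nu^\alpha}\lesssim n^*\delta^2\nu^{\alpha-1}\lesssim Ac^2.$$
The left-hand side bounds the squared total variation distance between the two products of Poisson laws. Taking $c$ small gives (b).

*2. A smoothed Bessel function.* We turn to the critical and rough cases. For $b$ in a small complex disc around $\alpha$, let
$$j_b(y)=\sum_{r\ge0}\frac{\Gamma(1-b)(-y)^r}{r!\,\Gamma(r+1-b)}=\Gamma(1-b)\,y^{b/2}J_{-b}(2\sqrt y).$$
By Schläfli's integral (Watson, 1944, §6.2), $J_{-b}(u)$ is bounded for $u\ge2$, uniformly in $b$. Hence $|j_b(y)|\lesssim y^{1/2}$ for $y\ge1$.

Fix a smooth probability density $\omega$ supported in $[1,2]$ and put
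$$H_b(y)=\int j_b(vy)\omega(v)\,dv,\qquad\Omega(\zeta)=\int e^{-\zeta v}\omega(v)\,dv.$$
The power series shows that
$$\{v\partial_v^2+(1-b)\partial_v\}\,j_b(vy)=-y\,j_b(vy).$$
Repeated integration by parts therefore shows that $H_b(y)$ decays faster than any power of $y$. The same holds for $yH_b'(y)=-\int j_b(vy)(v\omega)'(v)\,dv$. By Cauchy's formula, it holds for the $b$-derivatives of both functions as well.

For $y\le1$, the functions $1-H_b(y)$ and $yH_b'(y)$ and their $b$-derivatives are $O(y)$. Finally, three integrations by parts give
$$|\Omega(\zeta)|+|\Omega'(\zeta)|\lesssim|\zeta|^{-3}e^{-\operatorname{Re}\zeta},\qquad\operatorname{Re}\zeta>0.\tag{C.3}$$

*3. The priors.* Let $R_n=n^{\alpha/2}a(1/n)$, which tends to infinity. Put
$$T=3\log R_n,\qquad\nu=n^*T,\qquad\delta=a(1/\nu).$$
Then $\nu\asymp\nu_n$ and $\delta\asymp\varepsilon_n$. Define
$$\varphi(y)=y^{-\alpha}+y^{-\alpha'}H_{\alpha'}(y)-y^{-\alpha}H_\alpha(y).$$
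Write the difference between the terms in $\alpha'$ and in $\alpha$ as an integral over $b$. Step 2 then gives
$$\varphi(y)=y^{-\alpha'}+O(\delta y^{3/4-\alpha})\quad(y\le1),\qquad\varphi(y)=y^{-\alpha}\{1+O(\delta)\}\quad(y\ge1).$$
The same error bounds hold after applying $y\,\partial_y$. So $\varphi$ is decreasing for large $n$. Since $\rho\alpha<1/2$, (C.2) gives (C.1).

Under prior $i$, let the weights be the points of a Poisson process on $(0,\infty)$ with mean measure $-d\Phi_i$. Give them independent uniform labels. Then $N_w(x)=\mathcal N(\Phi_i(x))$, where $\mathcal N$ is a standard Poisson process. By the law of the iterated logarithm, for every $\kappa'>0$,
$$\sup_{v\ge0}\frac{|\mathcal N(v)-v|}{(1+v)^{1/2}\{\log(e+v)\}^{\kappa'}}<\infty\quad\text{almost surely}.$$
We have $\Phi_i(x)\lesssim x^{-\alpha^{(i)}}$ for $x\le1$, and either $\rho<1/2$, or $\rho=1/2$ and $\kappa>0$. Together with (C.1), this gives the bound on $N_w$ in (a) for large $A$.

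The sum of the weights below $1$ has bounded mean, and $\Phi_i(x)\lesssim x^{-\alpha}$ for $x\ge1$. So $W$ is tight. So is $1/W$, because $\Pr(W<x)\le e^{-\Phi_i(x)}$ and $\Phi_i(x)\gtrsim x^{-\alpha}$. None of these bounds depends on $A$ once $n$ is large. This proves (a).

*4. The distance.* Given the numbers of labels that occur exactly $k$ times, $k\ge1$, the Poisson sample has the same conditional law under both priors. These numbers are independent Poisson variables with means
$$\lambda_k^{(i)}=\int_0^\infty e^{-n^*x}\frac{(n^*x)^k}{k!}\,(-d\Phi_i(x)).$$
In particular,
$$\lambda_k^{(0)}=\alpha(n^*)^\alpha\,\Gamma(k-\alpha)/k!\gtrsim(n^*)^\alpha k^{-2}.$$

Put $d_k=\lambda_k^{(1)}-\lambda_k^{(0)}$. For $|z|<1$, let $u=n^*(1-z)$ and $\zeta=\nu/u=T/(1-z)$. Integration by parts gives
$$G(z):=\sum_{k\ge1}d_k(1-z^k)=u\int_0^\infty e^{-ux}\{\Phi_1(x)-\Phi_0(x)\}\,dx.$$
Integrating the power series term by term, first for real $u$ and then by analytic continuation, we find
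$$u\int_0^\infty e^{-ux}(\nu x)^{-b}j_b(v\nu x)\,dx=\Gamma(1-b)\,\zeta^{-b}e^{-v\zeta}.$$
Therefore
$$G(z)=\nu^\alpha\{\Gamma(1-\alpha')\zeta^{-\alpha'}-\Gamma(1-\alpha)\zeta^{-\alpha}\}\,\Omega(\zeta).$$

On the unit disc, $\operatorname{Re}\zeta\ge T/2$ and $d\zeta/dz=\zeta^2/T$. The factor in braces and its $\zeta$-derivative are $O(\delta)$ there. By (C.3), $|G'(z)|\lesssim\delta\nu^\alpha e^{-T/2}$. Parseval's identity now yields
$$\sum_k\frac{d_k^2}{\lambda_k^{(0)}}\lesssim(n^*)^{-\alpha}\sum_kk^2d_k^2\lesssim\delta^2(n^*)^\alpha T^{2\alpha}e^{-T}\lesssim A\,R_n^2T^2e^{-T}=\frac{AT^2}{R_n}\to0.$$
The left-hand side bounds the squared total variation distance. This proves (b). ∎

**Proof of Theorem 4.1.** Consider the event in Lemma C.1(a). The distribution $P=w/W$ has counting function $N_w(Wx)$. We claim that it satisfies (2.1) with a single nonzero term, of index $\alpha^{(i)}$ and coefficient $\nu^{-i\delta}W^{-\alpha^{(i)}}$, for some $B_0$ depending on $A$.

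For $Wx\le1$, this follows from (a) and (2.2). For $Wx>1$, both $N_w(Wx)$ and the power term are bounded. Moreover $\nu^{-\delta}\to1$. Hence $P\in\mathcal P_n(\alpha_0)$ for $B\ge B_0$ and large $n$.

On the same event, the Poisson sample has mean size at least $2n$. So it has at least $n$ elements with probability tending to one. Apply $\check\alpha_n$ to the first $n$ of them, and decide for prior $1$ if $\check\alpha_n>\alpha+\delta/2$. For large $n$, this decision is correct whenever the error of $\check\alpha_n$ is less than $c_n\varepsilon_n(\alpha^{(i)})$.

By (b), the two error probabilities of any test add up to at least $9/10$. If $\pi_n$ denotes the supremum in the theorem, then $2\pi_n+2/10+o(1)\ge9/10$. Hence $\liminf\pi_n\ge0.35$. ∎

## D Proofs for Section 5

**Proof of Theorem 5.1.** We have $\hat U-U=\hat F(m)-K_m$. By (2.3), (2.4) and $a(1/m)\lesssim\varepsilon_n$,
$$K_m-F(m)=O_p\{m^\alpha(\varepsilon_n+m^{-\alpha/2})\}.$$
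Also, $U\gtrsim m^\alpha$ with probability tending to one, because $m/n\to\infty$.

Consider the event on which $U\gtrsim m^\alpha$, $\nu\asymp\nu_n$,
$$\Delta\le\sqrt A\,\varepsilon_n\qquad\text{and}\qquad|K_m-F(m)|\le\sqrt A\,m^\alpha(\varepsilon_n+m^{-\alpha/2}).$$
By (B.2), its probability tends to one as first $n\to\infty$ and then $A\to\infty$. On this event, $\log\Lambda\asymp\log(m/\nu_n)\to\infty$.

If $Ar_n\ge1$, there is nothing to prove. Otherwise $\varepsilon_n\log\Lambda\lesssim1/A$, and Lemma A.2(i) gives $|\hat\alpha-\alpha|\log\Lambda\lesssim1$. Lemma A.2(ii) then yields $|\hat U/U-1|\lesssim\sqrt A\,r_n$. This is less than $Ar_n$ for large $A$. ∎

**Proof of Theorem 5.2.** Put $\alpha=\alpha_0$. By passing to subsequences, we may assume that the ratio of $m^{-\alpha/2}$ to $\varepsilon_n\log(m/\nu_n)$ either tends to zero or is bounded away from zero.

*1. The ratio tends to zero.* Use the priors of Lemma C.1, and work on the event in (a). Let $\hat W$ be the size of the Poisson sample divided by $n^*$. Then $\hat W/W=1+O_p(n^{-1/2})$.

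Complete the first $n$ elements of the Poisson sample by further independent draws from $w/W$. Under prior $i$, (2.3) and (2.4) give
$$\log\frac{K_m}{\Gamma(1-\alpha)(m/\hat W)^\alpha}=i\delta\log(m/\nu)+O_p\{\delta+a(1/m)+m^{-\alpha/2}+n^{-1/2}\}.$$
We have $a(1/m)+n^{-1/2}\lesssim\delta$ and $m/\nu\to\infty$. So the remainder is $o_p\{\delta\log(m/\nu)\}$.

Suppose that $\ell(\check U_n)<c_nr_n(\alpha^{(i)})$. Since $U\le K_m$,
$$\log(\check U_n+K_n)-\log K_m=O\{c_nr_n(\alpha^{(i)})\}=o\{\delta\log(m/\nu)\}.$$
Decide for prior $1$ if
$$\check U_n+K_n>\Gamma(1-\alpha)(m/\hat W)^\alpha(m/\nu)^{\delta/2}.$$
This test depends only on the Poisson sample. It is correct whenever $\ell(\check U_n)<c_nr_n(\alpha^{(i)})$, apart from an event of probability $o(1)$. We conclude as in the proof of Theorem 4.1.

*2. The ratio is bounded away from zero.* Now $r_n\lesssim m^{-\alpha/2}$. Take the fixed distribution with $p_j\propto j^{-1/\alpha}$, which belongs to $\mathcal P_n(\alpha_0)$ for large $B$.

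Let $K'$ be the number of distinct values among $X_{n+1},\dots,X_m$. It is independent of the observed sample. By the central limit theorem of Karlin (1967) for $N(x)\sim Cx^{-\alpha}$ with $0<\alpha<1$, the variable $(K'-\mathrm EK')/m^{\alpha/2}$ converges to a nondegenerate normal law.

The difference $V=K_m-K'$ counts the species that are seen in the first $n$ draws and not afterwards. The corresponding indicators are products of two independent families, each of which is pairwise negatively correlated. Hence
$$\operatorname{var}V\le\mathrm EV\le\sum_jnp_je^{-(m-n)p_j}\lesssim(n/m)m^\alpha=o(m^\alpha).$$
It follows that
$$U-\check U_n=K'-(K_n+\check U_n-\mathrm EV)+o_p(m^{\alpha/2}),$$
where the term in parentheses is independent of $K'$. The probability that $|U-\check U_n|\le c_n'm^{\alpha/2}$ therefore tends to zero for every sequence $c_n'\to0$. Since $U\lesssim m^\alpha$ with probability tending to one, we obtain $\Pr\{\ell(\check U_n)\ge c_nr_n\}\to1$. ∎

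## References

Beirlant, J., Joossens, E., Segers, J., 2009. Second-order refined peaks-over-threshold modelling for heavy-tailed distributions. arXiv:0901.1518.

Chebunin, M., Kovalevskii, A., 2019. Asymptotically normal estimators for Zipf's law. Sankhyā A 81, 482–492.

Favaro, S., Naulet, Z., 2023. Near-optimal estimation of the unseen under regularly varying tail populations. Bernoulli 29, 3423–3442.

Franssen, S., van der Vaart, A., 2022. Empirical and full Bayes estimation of the type of a Pitman–Yor process. Preprint.

Gnedin, A., Hansen, B., Pitman, J., 2007. Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. Probability Surveys 4, 146–171.

Good, I. J., Toulmin, G. H., 1956. The number of new species, and the increase in population coverage, when a sample is increased. Biometrika 43, 45–63.

Hall, P., Welsh, A. H., 1984. Best attainable rates of convergence for estimates of parameters of regular variation. The Annals of Statistics 12, 1079–1084.

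Karlin, S., 1967. Central limit theorems for certain infinite urn schemes. Journal of Mathematics and Mechanics 17, 373–401.

Lepski, O. V., 1990. On a problem of adaptive estimation in Gaussian white noise. Theory of Probability and its Applications 35, 454–466.

Ohannessian, M. I., Dahleh, M. A., 2012. Rare probability estimation under regularly varying heavy tails. Proceedings of the 25th Conference on Learning Theory.

Orlitsky, A., Suresh, A. T., Wu, Y., 2016. Optimal prediction of the number of unseen species. Proceedings of the National Academy of Sciences 113, 13283–13288.

Polyanskiy, Y., Wu, Y., 2019. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Szegő, G., 1975. Orthogonal Polynomials, 4th ed. American Mathematical Society, Providence.

Valiant, G., Valiant, P., 2011. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. Proceedings of the 43rd ACM Symposium on Theory of Computing, 685–694.

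Watson, G. N., 1944. A Treatise on the Theory of Bessel Functions, 2nd ed. Cambridge University Press, Cambridge.

Wu, Y., Yang, P., 2019. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. The Annals of Statistics 47, 857–883.
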